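\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\radius}{radius}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bD{\mathbf D}
\def\bF{\mathbf F}\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bI{\mathbf I}
\def\bK{\mathbf K}\def\bL{\mathbf L}\def\bM{\mathbf M}\def\bQ{\mathbf Q}
\def\bS{\mathbf S}\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}
\def\bX{\mathbf X}\def\bO{\mathbf 0}\def\bSig{\mathbf\Sigma}
\def\ve{\bm e}\def\vg{\bm g}\def\vn{\bm n}\def\vo{\bm o}\def\vt{\bm t}
\def\vu{\bm u}\def\vv{\bm v}\def\vw{\bm w}\def\vx{\bm x}\def\vy{\bm y}
\def\vz{\bm z}\def\val{\bm\alpha}\def\vbe{\bm\beta}\def\vga{\bm\gamma}
\def\vps{\bm\psi}\def\vrh{\bm\rho}

\begin{document}
\title{On the Noisy-Interference Sum-Rate Capacity of\\
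MIMO Interference Channels: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shang, Chen, Kramer and Poor on
the sum-rate capacity of a multiple-input-multiple-output interference
channel (MIMO IC) with noisy interference. The code is rotated against an
independent Gaussian copy, and one difference of entropies is shown to be
monotone in the angle. No genie, Riccati equation or extremal entropy
inequality is needed. The proof also shows that the two numerical radius
conditions of the theorem can be dropped. The theorem is taken with the
transposes as corrected in its authors' journal paper; an example shows
that this correction is necessary.
\end{abstract}

\section{Introduction}

In an interference channel (IC), each receiver wants the message of one
transmitter and also hears the other. The capacity region of the scalar
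Gaussian IC is known under very strong interference \cite{Carleial} and
strong interference \cite{HK,Sato}, where both receivers can decode both
messages. In general it is known to within one bit \cite{ETW}.

For sufficiently weak, or \emph{noisy}, interference, the sum-rate
capacity is reached by Gaussian codebooks and single-user decoding. This
was proved in \cite{SKC,MK,AV09} by giving the receivers side information
from a genie. Tan and Jafar \cite{TJ} recently enlarged the scalar
noisy-interference regime by a converse that has no genie.

We consider the real two-user MIMO IC
\begin{equation}\label{eq:model}
\vy_1=\bH_1\vx_1+\bH_2\vx_2+\vz_1,\qquad
\vy_2=\bH_3\vx_1+\bH_4\vx_2+\vz_2 .
\end{equation}
The noises are standard Gaussian and independent over time, and user $i$
has average block power at most $P_i$. Capacity depends only on the
marginal channels, so we take $\vz_1$ and $\vz_2$ to be independent.

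Shang, Chen, Kramer and Poor extended the noisy-interference result to
\eqref{eq:model} in \cite[Theorem 1]{SCKP08}. Their theorem was refined in
\cite{SCKP10,AV11,SP}, always by the genie method. One chooses four
matrices that describe the genie, bounds the enhanced channel by a
conditional maximum-entropy inequality, and checks that the genie is of no
use to Gaussian inputs. One must then show that such a genie exists. This
leads to two coupled Riccati equations, which \cite{SCKP08} solves by
appeal to a theorem of Engwerda, Ran and Rijkeboer \cite{ERR} that rests
on the factorization of matrix functions.

The proof given here has none of these steps. Its tools are de Bruijn's
identity, which is one integration by parts, and the fact that conditional
expectation is an orthogonal projection. It also uses less than the
hypothesis of the theorem, and so gives a larger MIMO regime that to our
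knowledge is new.

The closest earlier argument is the scalar one of \cite{TJ}. From it we
take the idea of passing gradually from the interference-plus-noise at one
receiver to the output of the other, and the choice of conditioning in our
two estimates. In \cite{TJ} the passage has $m$ steps with auxiliary
observations at each step, and it is controlled by a concavity lemma,
comparisons of chords and a limit $m\to\infty$. We realize the limiting
path by a single rotation and differentiate along it. The error terms of
the two users then cancel at every angle, for matrices as well as for
scalars. Rotating independent copies is a familiar device
\cite{GN,Rioul}, and the use of conditional expectations of scores goes
back to Stam and Blachman \cite{Stam,Blachman}.

Section II states the results and Section III proves them. Section IV
works out an example, and Section V concludes. Our notation is as follows.
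\begin{itemize}
\item Bold lower and upper case letters are vectors and matrices,
$\preceq$ is the positive semi-definite order, $|\bX|$ is the determinant,
and $\ve_j$ is the $j$th coordinate vector.
\item $\radius(\bX)$ is the numerical radius, that is, the largest modulus
of $\vv^H\bX\vv$ over complex unit vectors $\vv$.
\item For a random vector $\vv$ and $\bB\succ\bO$, we write
$\|\vv\|_{\bB}^2=E[\vv^T\bB^{-1}\vv]$.
\item The \emph{score} of a random vector $\vo$ with density $p$ is
$\nabla\log p(\vo)$.
\item Differential entropy $h$ and mutual information $I$ are in nats.
\end{itemize}

\section{Main Results}

Call $\bS=(\bS_1,\bS_2)$ \emph{feasible} if $\bS_i\succeq\bO$ and
$\tr\bS_i\le P_i$. We assume that there are matrices $\bG_1,\bG_2$ with
\begin{equation}\label{eq:G}
\bH_3=\bG_1\bH_1,\qquad \bH_2=\bG_2\bH_4 .
\end{equation}
This is automatic when $\bH_1$ and $\bH_4$ are invertible. Define
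\[
\bK_1=\bI+\bH_2\bS_2\bH_2^T,\qquad
\bK_2=\bI+\bH_3\bS_1\bH_3^T,\qquad \bA_i=\bK_i\bG_i^T ,
\]
and let
\[
f(\bS)=\tfrac12\log\big|\bI+\bH_1\bS_1\bH_1^T\bK_1^{-1}\big|
      +\tfrac12\log\big|\bI+\bH_4\bS_2\bH_4^T\bK_2^{-1}\big|
\]
be the sum rate of Gaussian inputs when interference is treated as noise.

\begin{theorem}[Shang, Chen, Kramer and Poor]\label{thm:SCKP}
Let $\bH_1$ and $\bH_4$ be square and invertible, and put
\begin{align*}
\bM_1&=\bI-\bA_1^T\bA_1-\bA_2\bA_2^T, & \bW_1&=\bA_1^T\bA_2^T,\\
\bM_2&=\bI-\bA_1\bA_1^T-\bA_2^T\bA_2, & \bW_2&=\bA_2^T\bA_1^T .
\end{align*}
Suppose that for every feasible $\bS$ and $i=1,2$ we have $\bM_i\succ\bO$
and
\begin{equation}\label{eq:radius}
\radius\big(\bM_i^{-1/2}\bW_i\bM_i^{-1/2}\big)\le\tfrac12 .
\end{equation}
Then the sum-rate capacity of \eqref{eq:model} is the maximum of $f$ over
feasible pairs, and treating interference as noise achieves it.
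\end{theorem}

\emph{Remark 1:} Positive definiteness is implicit in \cite{SCKP08}, since
\eqref{eq:radius} is undefined without it. The statement there prints the
single matrix $\bM=\bI-\bA_1\bA_1^T-\bA_2\bA_2^T$ in place of $\bM_1$ and
$\bM_2$. This is a misprint: the Riccati equation derived in that paper
has right-hand side $\bM_1$, and the journal version
\cite[Propositions 7 and 8]{SCKP10} uses $\bM_1$ and $\bM_2$. The three
matrices coincide when $\bA_1$ and $\bA_2$ are normal. In general the
capacity formula is false with $\bM$, as we show in the Appendix.

We obtain Theorem \ref{thm:SCKP} from the following stronger statement.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:G}. The conclusion of Theorem \ref{thm:SCKP} holds if
every feasible $\bS$ satisfies
\begin{equation}\label{eq:cond}
\bG_1\bK_1\bG_1^T+\bA_2\bA_2^T\preceq\bI
\quad\text{and}\quad
\bG_2\bK_2\bG_2^T+\bA_1\bA_1^T\preceq\bI .
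\end{equation}
\end{theorem}

\emph{Remark 2:} For scalar channels, \eqref{eq:radius} is the condition
$|A_1|+|A_2|\le1$ of \cite{SKC,MK,AV09}, whereas \eqref{eq:cond} reads
$A_1^2/K_1+A_2^2\le1$ and $A_1^2+A_2^2/K_2\le1$. The latter is the
condition of \cite[Theorem 2]{TJ}.

\emph{Remark 3:} The converse uses the power constraint only to know that
the average covariances of a code form a feasible pair. It therefore
applies equally to covariance matrix constraints.

As with the genie bounds of \cite{AV11,SP}, it is enough to test the
hypothesis at one pair. This addition is not needed for Theorem
\ref{thm:SCKP}.

\begin{theorem}\label{thm:point}
Assume \eqref{eq:G}. Let $\bS$ be a feasible pair at which the derivative
of $f$ toward every feasible pair is nonpositive, for example a maximizer
of $f$. If \eqref{eq:cond} holds at $\bS$, then the sum-rate capacity is
$f(\bS)$.
\end{theorem}

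\section{Proof of the Main Results}

\subsection{Preliminaries}

We use two standard facts.

\begin{lemma}\label{lem:score}
Let $\vo=\vv+\vn$, where $\vv$ takes finitely many values and
$\vn\sim\mathcal N(\bO,\bSig)$ is independent of $\vv$, with
$\bSig\succ\bO$. Let $\vrh$ be the score of $\vo$.
\begin{enumerate}
\item[(a)] $h(\vo)$ is continuous in $\bSig$ and in the values of $\vv$.
If $\vv$ is fixed and $\bSig$ depends smoothly on $\theta$, then
$\frac{d}{d\theta}h(\vo)=\frac12E\big[\vrh^T\frac{d\bSig}{d\theta}\vrh\big]$.
\item[(b)] If $\vz\sim\mathcal N(\bO,\bI)$ is independent of $\vo-\vz$,
then $\vrh=-E[\vz\mid\vo]$.
\end{enumerate}
\end{lemma}

Part (a) is de Bruijn's identity \cite{Stam} in matrix form \cite{PV}. The
Appendix contains the few lines needed to prove both parts.

\begin{lemma}\label{lem:norm}
If $\bB,\bC\succ\bO$ and $\bF\bB\bF^T\preceq\bC$, then
$\|\bF\vv\|_{\bC}\le\|\vv\|_{\bB}$ for every random vector $\vv$.
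\end{lemma}

Indeed, the hypothesis says that $\bC^{-1/2}\bF\bB^{1/2}$ has operator
norm at most one.

\subsection{Proof of Theorem \ref{thm:SCKP}}

Since $\bK_i\succeq\bI$, we have
$\bG_i\bK_i\bG_i^T\preceq\bG_i\bK_i^2\bG_i^T=\bA_i^T\bA_i$. Hence
$\bM_1,\bM_2\succeq\bO$ already implies \eqref{eq:cond}, and Theorem
\ref{thm:main} applies.

\subsection{Proof of Theorem \ref{thm:main}}

Gaussian codebooks and single-user decoding achieve $f(\bS)$ for every
feasible $\bS$. For the converse, fix a code of length $n$. From now on
vectors stand for blocks of $n$ letters, and matrices act on each letter
separately. The codewords $\vx_1,\vx_2$ are independent and take finitely
many values. We subtract their means, which changes no mutual information.
The matrices $\bS_i=\frac1n\sum_{j=1}^n\Cov(\vx_{i,j})$ form a feasible
pair, so by Fano's inequality it suffices to prove
\begin{equation}\label{eq:goal}
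I(\vx_1;\vy_1)+I(\vx_2;\vy_2)\le nf(\bS).
\end{equation}
We may assume that \eqref{eq:cond} is strict, as it is under Theorem
\ref{thm:SCKP}. Otherwise divide $\bH_1$ and $\bH_4$ by $r\in(0,1)$, which
multiplies the left sides of \eqref{eq:cond} by $r^2$, and let $r\to1$ in
\eqref{eq:goal}. Thus $\bD_i=\bI-\bG_i\bK_i\bG_i^T$ is positive definite.

With $\vu_1=\bH_1\vx_1$ and $\vu_2=\bH_4\vx_2$, the channel is
\[
\vy_i=\vu_i+\vt_i,\qquad \vt_1=\bG_2\vu_2+\vz_1,\qquad
\vt_2=\bG_1\vu_1+\vz_2,
\]
and $I(\vx_i;\vy_i)=h(\vy_i)-h(\vt_i)$. Let stars mark an independent copy
of the channel whose inputs are independent and have i.i.d.\
$\mathcal N(\bO,\bS_i)$ letters. Let $\bQ_i$ be the covariance of
$\vu_i^*$. Then $\vt_i^*$ has covariance $\bK_i$, the output $\vy_i^*$ has
covariance $\bL_i=\bQ_i+\bK_i$, and
\begin{equation}\label{eq:K2}
\bK_2=\bI+\bG_1\bQ_1\bG_1^T=\bG_1\bL_1\bG_1^T+\bD_1 .
\end{equation}

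\subsubsection{The rotation}
For $0\le\theta\le\pi/2$ put $c=\cos\theta$ and $s=\sin\theta$. For each
channel variable $\vw$ put
\[
\vw'=c\,\vw+s\,\vw^*,\qquad \vw''=s\,\vw-c\,\vw^*,
\]
and define
\[
\Phi(\theta)=h(\vy_1',\vt_2'')-h(\vy_2'',\vt_1').
\]
This function is continuous by Lemma \ref{lem:score}(a). At the endpoints
the two members of each pair are independent, so
\[
\Phi(0)=I(\vx_1;\vy_1)-I(\vx_2^*;\vy_2^*),\qquad
\Phi(\pi/2)=I(\vx_1^*;\vy_1^*)-I(\vx_2;\vy_2).
\]
Thus \eqref{eq:goal} says that $\Phi(0)\le\Phi(\pi/2)$. We show that
$d\Phi/d\theta\ge0$ for $0<\theta<\pi/2$.

\subsubsection{The derivative}
Let $\vo=(\vy_1',\vt_2'')$, $\hat\vz_1=E[\vz_1'\mid\vo]$ and
$\hat\vz_2=E[\vz_2''\mid\vo]$, and let $N_i$ be the dimension of the block
$\vy_i$. By Lemma \ref{lem:score}(b), $\vo$ has score
$-(\hat\vz_1,\hat\vz_2)$. The rescaled vector
\[
(\vy_1'/c,\ \vt_2''/s)=(\vy_1,\vt_2)
+(\vy_1^*\tan\theta,\ -\vt_2^*\cot\theta)
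\]
therefore has score $-(c\hat\vz_1,s\hat\vz_2)$, and its entropy is
$h(\vo)-N_1\log c-N_2\log s$. The covariance of the last summand has
diagonal blocks $\bL_1\tan^2\theta$ and $\bK_2\cot^2\theta$, and its
off-diagonal blocks do not depend on $\theta$. Lemma \ref{lem:score}(a)
gives
\begin{align}
\frac{d}{d\theta}h(\vo)
&=\frac sc\Big(E[\hat\vz_1^T\bL_1\hat\vz_1]-N_1\Big)
 -\frac cs\Big(E[\hat\vz_2^T\bK_2\hat\vz_2]-N_2\Big)\nonumber\\
&=sc\Big(\|\val\|_{\bL_1}^2-\|\vbe\|_{\bK_2}^2\Big),\label{eq:deriv}
\end{align}
where
\[
\val=\tfrac1c\,E[\vy_1'-\bL_1\vz_1'\mid\vo],\qquad
\vbe=\tfrac1s\,E[\vt_2''-\bK_2\vz_2''\mid\vo].
\]
To check the second equality, expand the squares. The cross terms are given
by $E[\hat\vz_1^T\vy_1']=E[(\vz_1')^T\vy_1']=N_1$ and
$E[\hat\vz_2^T\vt_2'']=N_2$. Moreover,
\begin{equation}\label{eq:match}
\|\vy_1'\|_{\bL_1}^2=N_1,\qquad \|\vt_2''\|_{\bK_2}^2=N_2,
\end{equation}
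because the code and its Gaussian copy have zero means and the same average
covariances.

\subsubsection{A linear relation}
Define
\[
\vps_1=\tfrac1c\,E[\vt_1'-\bK_1\vz_1'\mid\vt_1'],\qquad
\vps_2=\tfrac1s\,E[\vt_2''-\bK_2\vz_2''\mid\vt_2''],\qquad
\vga=\tfrac1c\,E[\vt_1'-\bK_1\vz_1'\mid\vo].
\]
The zero-mean pair $(\vt_1',\vz_1')$ is independent of $(\vu_1',\vt_2'')$,
and $\vo$ is a function of $(\vt_1',\vu_1',\vt_2'')$. The tower property
gives
\begin{equation}\label{eq:tower}
\vga=E[\vps_1\mid\vo],\qquad E[\vga\mid\vt_2'']=\bO,\qquad
E[\vbe\mid\vt_2'']=\vps_2 .
\end{equation}
From $\bL_1=\bQ_1+\bK_1$ and \eqref{eq:K2} we have
\[
\val-\vga=\tfrac1c\,E[\vu_1'-\bQ_1\vz_1'\mid\vo],\qquad
\vbe=\tfrac1s\,\bG_1E[\vu_1''-\bQ_1\bG_1^T\vz_2''\mid\vo].
\]
Since $s\vu_1'-c\vu_1''=\vu_1^*$, it follows that
\[
\bG_1(\val-\vga)-\vbe=\tfrac1{sc}\,\bG_1E[\vg\mid\vo],\qquad
\vg=\vu_1^*-s\,\bQ_1\vz_1'+c\,\bQ_1\bG_1^T\vz_2'' .
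\]
Given the codewords, $\vg$ and $\vo$ are jointly Gaussian and $\vg$ has
mean zero. The covariance of $\vg$ with $\vy_1'$ is $s\bQ_1-s\bQ_1=\bO$,
and with $\vt_2''$ it is $-c\bQ_1\bG_1^T+c\bQ_1\bG_1^T=\bO$. Hence
$E[\vg\mid\vo]=\bO$ and $\vbe=\bG_1(\val-\vga)$. Put
$\bar\val=E[\val\mid\vt_2'']$. Conditioning on $\vt_2''$ and using
\eqref{eq:tower} splits this relation into
\begin{equation}\label{eq:split}
\vbe-\vps_2=\bG_1(\val-\bar\val)-\bG_1\vga,\qquad \vps_2=\bG_1\bar\val .
\end{equation}

\subsubsection{Two estimates}
Apply Lemma \ref{lem:norm} to the first relation in \eqref{eq:split}, with
$\bF=[\bG_1,\,-\bI]$, $\bB=\diag(\bL_1,\bD_1)$ and $\bC=\bK_2$, as
\eqref{eq:K2} permits. Since $\vga=E[\vps_1\mid\vo]$, Jensen's inequality
lets us replace $\vga$ by $\vps_1$, so
\begin{equation}\label{eq:est1}
\|\vbe-\vps_2\|_{\bK_2}^2\le
\|\val-\bar\val\|_{\bL_1}^2+\|\bG_1\vps_1\|_{\bD_1}^2 .
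\end{equation}
For the second relation take $\bC=\bK_2-\bA_2\bA_2^T$. Multiplying out
shows that $\bC$ is the inverse of the positive definite matrix
$\bK_2^{-1}+\bG_2^T\bD_2^{-1}\bG_2$. By \eqref{eq:K2}, the first inequality
in \eqref{eq:cond} says exactly that $\bG_1\bL_1\bG_1^T\preceq\bC$. Lemma
\ref{lem:norm} now gives
\begin{equation}\label{eq:est2}
\|\vps_2\|_{\bK_2}^2+\|\bG_2\vps_2\|_{\bD_2}^2
=\|\bG_1\bar\val\|_{\bC}^2\le\|\bar\val\|_{\bL_1}^2 .
\end{equation}
Add \eqref{eq:est1} and \eqref{eq:est2}. As $\bar\val$ and $\vps_2$ are the
conditional expectations of $\val$ and $\vbe$ given $\vt_2''$, Pythagoras'
theorem and \eqref{eq:deriv} yield
\begin{equation}\label{eq:half}
\frac{d}{d\theta}h(\vy_1',\vt_2'')\ge
sc\Big(\|\bG_2\vps_2\|_{\bD_2}^2-\|\bG_1\vps_1\|_{\bD_1}^2\Big).
\end{equation}
Finally, exchange the users, replace $\theta$ by $\pi/2-\theta$, and change
the sign of the starred variables, which preserves their law. This
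exchanges $\vw'$ with $\vw''$ and $\vps_1$ with $\vps_2$, so
\eqref{eq:half} becomes
\[
-\frac{d}{d\theta}h(\vy_2'',\vt_1')\ge
sc\Big(\|\bG_1\vps_1\|_{\bD_1}^2-\|\bG_2\vps_2\|_{\bD_2}^2\Big).
\]
The sum of the last two inequalities is $d\Phi/d\theta\ge0$. Theorems
\ref{thm:main} and \ref{thm:SCKP} are proved.

\subsection{Proof of Theorem \ref{thm:point}}

Repeat the preceding proof, but build the Gaussian copy from the given pair
$\bS$ instead of the average covariances $\widehat\bS$ of the code. Only
\eqref{eq:match} and its counterpart for the other user change. The right
sides of \eqref{eq:match} acquire the terms
$c^2(\|\vy_1\|_{\bL_1}^2-N_1)$ and $s^2(\|\vt_2\|_{\bK_2}^2-N_2)$.
Carrying these through \eqref{eq:deriv}, we obtain
\[
\frac{d\Phi}{d\theta}\ge-sc\,\Delta,\qquad
\Delta=\sum_{i=1}^2\Big(\|\vy_i\|_{\bL_i}^2-\|\vt_i\|_{\bK_i}^2\Big).
\]
Integration gives $I(\vx_1;\vy_1)+I(\vx_2;\vy_2)\le nf(\bS)+\Delta/2$, and
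this inequality also survives the limit $r\to1$. Now
$f=\frac12\sum_i(\log|\bL_i|-\log|\bK_i|)$, with $\bL_i$ and $\bK_i$ affine
in $\bS$. Therefore $\Delta/(2n)$ is the derivative of $f$ at $\bS$ in the
direction $\widehat\bS-\bS$, which is nonpositive by assumption.

\section{Numerical Result}

Give each terminal two antennas. Let $\bH_1=\bH_4=\bI$,
$\bH_2=\sqrt a\,\bI$ and $\bH_3=\sqrt a\,\bU$, where $\bU$ is any rotation,
and take $P_1=P_2=1$ and $a=0.3$. At $\bS_1=\bS_2=\ve_1\ve_1^T$ the matrix
$\bM_1$ has the eigenvalue $1-2a(1+a)^2=-0.014$, so Theorem \ref{thm:SCKP}
does not apply. Theorem \ref{thm:main} does, because for feasible $\bS$ the
left sides of \eqref{eq:cond} are at most $a(1+a)(2+a)\bI=0.897\,\bI$. At
$\bS_1=\bS_2=\bI/2$ both partial gradients of $f$ are positive multiples of
$\bI$. By Theorem \ref{thm:point}, the sum-rate capacity is
$2\log(33/23)\approx0.722$ nats for every $\bU$.

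\section{Conclusion}

The noisy-interference sum-rate capacity of the MIMO IC follows from the
monotonicity of one entropy difference along a rotation. The numerical
radius conditions serve only to construct a genie. They can be replaced by
the weaker quadratic conditions \eqref{eq:cond}, which extend those of Tan
and Jafar to matrices.

\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{lem:score}}

The density $p$ of $\vo$ is a finite Gaussian mixture. Thus $p$ and its
derivatives have Gaussian tails, $\log p$ grows at most quadratically, and
$\nabla\log p$ grows at most linearly, all locally uniformly in the
parameters. This gives the continuity and justifies the operations below.
Write $\dot\bSig=d\bSig/d\theta$. Taking Fourier transforms shows that
$\partial_\theta p=\frac12\operatorname{div}(\dot\bSig\nabla p)$.
Integrating by parts,
\[
\frac{d}{d\theta}h(\vo)=-\int(\partial_\theta p)\log p
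=\frac12\int\frac{(\nabla p)^T\dot\bSig\,\nabla p}{p},
\]
which is (a). For (b), let $\varphi$ be the standard Gaussian density and
$\vw=\vo-\vz$. Then $p(\bm\xi)=E[\varphi(\bm\xi-\vw)]$, and so
$\nabla p(\bm\xi)=-E[(\bm\xi-\vw)\varphi(\bm\xi-\vw)]
=-p(\bm\xi)E[\vz\mid\vo=\bm\xi]$.

\subsection*{B. The Misprint Noted in Remark 1}

This example plays no part in the proofs above. Take three antennas,
$\bH_1=\bH_4=\bI$, $\bH_2=\sqrt{0.9}\,\ve_3\ve_2^T$,
$\bH_3=\sqrt{0.5}\,\ve_2\ve_1^T$ and
$(P_1,P_2)=(1.6\,\epsilon,\,3.68\,\epsilon)$. At $\bS_1=\bS_2=\bO$ we have
\[
\bM=\diag(0.5,\,0.1,\,1),\qquad \bW_1=\bO,\qquad
\bM^{-1/2}\bW_2\bM^{-1/2}=\sqrt{0.9}\,\ve_3\ve_1^T .
\]
The two numerical radii are $0$ and $\sqrt{0.9}/2<1/2$. By continuity, the
hypothesis as printed in \cite{SCKP08} holds for all feasible pairs once
$\epsilon$ is small. We show that time sharing nevertheless exceeds
$\max f$.

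With $\bV=\diag(0.5,\,0,\,0.9)$, Taylor expansion for $\bS=O(\epsilon)$
gives
\[
f(\bS)=\tfrac12(\tr\bS_1+\tr\bS_2)-\tfrac14q(\bS)+O(\epsilon^3),\qquad
q(\bS)=\tr\bS_1^2+\tr\bS_2^2+2\tr(\bV\bS_1)\,\ve_2^T\bS_2\ve_2 .
\]
Let $\bS^\circ=\big(\bI-\bV,\ \diag(1.34,\,1,\,1.34)\big)$, whose traces
are $1.6$ and $3.68$. The partial gradients of $q$ at $\bS^\circ$ are
$2\bI$ and $2.68\,\bI$. On pairs of traceless symmetric matrices, $\bV$ may
be replaced in $q$ by $\bV-\bI/2$. Since $\tr[(\bV-\bI/2)^2]=0.41<1$, the
Cauchy--Schwarz inequality gives $q\ge0$ on such pairs. Hence $\bS^\circ$
minimizes $q$ among pairs with its traces. For small $\epsilon$ both
partial gradients of $f$ are close to $\bI/2$, so a maximizer of $f$ uses
full power, and
\[
\max f=2.64\,\epsilon-\tfrac14\epsilon^2q(\bS^\circ)+O(\epsilon^3).
\]
Now let $\bX=\frac1{10}(-\bV,\ \ve_2\ve_2^T)$, for which
$q(\bX)=(1-\tr\bV^2)/100=-0.0006$. Both pairs $\epsilon(\bS^\circ\pm\bX)$
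are positive semi-definite. Using each for half of the block meets the
power constraints and achieves the sum rate
\[
2.64\,\epsilon-\tfrac14\epsilon^2\big(q(\bS^\circ)+q(\bX)\big)
+O(\epsilon^3),
\]
which is larger than $\max f$ for small $\epsilon$.

\end{document}
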